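\documentclass[10pt,oneside,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}(\gamma)}
\def\exG{\operatorname{ex}\mathscr{G}(\gamma)}
\def\one{\mathds{1}}
\numberwithin{equation}{section}

\begin{document}
\title{$A$-localized states on trees: a short proof of their\\
decomposition into glassy states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferromagnetic $\Z_q$-valued clock models on a regular tree have, at low
temperature, homogeneous Markov chain Gibbs states $\mu_A$ which prefer the
spin values in a given set $A$. K\"ulske and Schubert proved that for
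$|A|\geq2$ these states are not extremal, and that their extremal
decomposition is atomless and carried by inhomogeneous states. We give a
short proof of this theorem. Attach infinitely many disjoint subtrees to a
ray, and record in each the sign of the Kesten--Stigum martingale limit. The
sequence of signs is deterministic in every extremal state, whereas under
$\mu_A$ it consists of conditionally independent coin tosses. The proof needs
no relation between the interaction and the degree of the tree, and it extends
to integer-valued models such as the $p$-SOS model.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Non-extremal states on trees and their decomposition.}
A homogeneous Markov chain on a tree can be a Gibbs measure without being an
extremal one. This happens when the spins at infinity retain information about
the spin at the root, see \cite{EvKePeSc00,MoPe03}. The classical sufficient
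condition is that of Kesten and Stigum \cite{KeSt66}: $d\lambda^2>1$, where $d$
is the branching number and $\lambda$ is a non-trivial eigenvalue of the
transition matrix.

The next question is how such a state decomposes. Gandolfo, Maes, Ruiz and
Shlosman \cite{GaMaRuSh20} found that the free Ising state at low temperature
is a mixture of a continuum of extremal states, which they called
\emph{glassy}. Coquille, K\"ulske and Le Ny \cite{CoKuLe24} proved the absence
of atoms for free states of more general finite-spin models. Both works use
contour estimates.
\medskip

\noindent\textbf{$A$-localized states and earlier proofs.}
Abbondandolo, Henning, K\"ulske and Majer \cite{AbHeKuMa24} constructed
low-temperature Markov chain Gibbs states $\mu_A$ whose marginals concentrate
on a prescribed finite set $A$ of spin values. For the Potts model such states
were known before, and K\"ulske and Rozikov \cite{KuRo17} had studied their
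non-extremality with the Kesten--Stigum condition. For clock models, K\"ulske
and Schubert \cite{KuSc24} proved that $\mu_A$ is non-extremal and has an
atomless decomposition when $|A|\geq2$. Their proof combines Peierls bounds
relative to a random configuration, a coarse-graining of the spin space, two
inductions over contours, and laws of large numbers for overlaps along thinned
branches.

The simplest earlier route to the absence of atoms that we know, and the one
closest to ours, is due to Jiang and Lang \cite{JiLa26}. They show without
contours that a homogeneous Markov chain Gibbs state of the Potts model is
either extremal or has an atomless decomposition. They first characterize
extremal states by limits of likelihood ratios. They then derive and solve a
system of equations for the probabilities that two replicas select the same
extremal state. Their dichotomy holds at all temperatures. To reach the theorem
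of \cite{KuSc24} along this route, one would have to carry it over to clock
models and add proofs of non-extremality and of inhomogeneity.
\medskip

\noindent\textbf{Main result.}
We prove the main theorem of \cite{KuSc24}, stated as Theorem~\ref{thm:main}
below, without the condition imposed there on the ratio of the largest to the
smallest energy cost of an edge. Apart from the existence theorem which
defines $\mu_A$, we quote two textbook facts on Gibbs measures: extremal states
are tail trivial, and every Gibbs state has an extremal decomposition.

The same argument gives the almost-sure singularity of the extremal components
and a single-site reconstruction bound. It also covers integer-valued spins, a
case posed as an open problem in \cite{KuSc24}. It does not give the estimates
on branch overlaps which are proved there on the way to the main theorem.
\medskip

\noindent\textbf{Proof idea: signs of subtree magnetizations.}
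The observable which proves non-extremality already proves the whole theorem.
At low temperature the Kesten--Stigum condition holds, so a rescaled
magnetization of the $n$-th generation of a subtree has a random limit. Its
sign is a tail observable which depends on that subtree only. There is room for
infinitely many disjoint subtrees along a ray, and given the spins on the ray
their signs are independent and non-degenerate. Hence each fixed sequence of
signs has probability zero. But an extremal state produces one fixed sequence,
and a homogeneous extremal state produces a constant one.

The martingale and its second moment computation are classical
\cite{KeSt66,Hi77,MoPe03}; we include the proof. The conditional independence
of subtrees and the positivity of the transition matrix also drive the argument
of \cite{JiLa26}. The idea of separating extremal states by observables placed
along a branch comes from \cite{CoKuLe24}. What we add is the choice of the
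Kesten--Stigum signs as these observables, which makes contours, likelihood
ratios and replicas unnecessary.
\medskip

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} fixes the setting and states the theorem.
Section~\ref{sec:key} constructs the sequence of signs, and
Subsection~\ref{subsec:proof} deduces the theorem. The proof is complete at
that point. Subsection~\ref{subsec:rec} and the Appendix treat reconstruction
and integer-valued spins.

\section{Preliminaries and main result}\label{sec:prel}

\subsection{Clock models and Markov chains on trees}

\noindent\textbf{The tree.}
Let $(V,E)$ be the tree in which every vertex has $d+1$ neighbors, $d\geq2$,
and fix a root $\rho$. A vertex $v\neq\rho$ has a parent $v^-$ and $d$
children. We write $L_n(v)$ for the set of its $d^n$ descendants $n$
generations below it, with $L_0(v)=\{v\}$, and
$T_v:=\bigcup_{n\geq0}L_n(v)$ for the subtree of $v$.
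\medskip

\noindent\textbf{The model.}
Let $\Omega=\Z_q^V$, with coordinate maps $\sigma_v$. The spins in
$\Lambda\subset V$ generate the $\sigma$-algebra $\F_\Lambda$, and
$\F_\infty:=\bigcap_{\Lambda\text{ finite}}\F_{V\setminus\Lambda}$ is the tail
$\sigma$-algebra. We write $\mu(X)$ for the expectation of $X$ under $\mu$.

An edge with spins $i,j$ has finite energy $\overline u(|i-j|)$, where $|i-j|$
is the distance in $\Z_q$. We assume
\begin{equation}\label{eq:ferro}
\overline u(0)=0,\qquad u:=\min_{i\neq0}\overline u(|i|)>0 .
\end{equation}
At inverse temperature $\beta$ the edge has weight $Q(i-j)$, where
$Q(i):=e^{-\beta\overline u(|i|)}$. Let $\gamma$ be the Gibbsian specification
with these weights, $\G$ the set of its Gibbs measures, and $\exG$ the set of
extreme points of $\G$.
\medskip

\noindent\textbf{Extremal decomposition.}
Every $\nu\in\exG$ is \emph{tail trivial}, that is, $\nu(B)\in\{0,1\}$ for all
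$B\in\F_\infty$ \cite[Theorem 7.7]{Ge11}. Equip $\exG$ with the
$\sigma$-algebra generated by the maps $\nu\mapsto\nu(B)$, $B\in\F_V$. For each
$\mu\in\G$ there is a unique probability measure $\alpha_\mu$ on $\exG$ with
\begin{equation}\label{eq:decomp}
\mu(B)=\int_{\exG}\nu(B)\,\alpha_\mu(d\nu)\qquad\text{for all }B\in\F_V,
\end{equation}
see \cite[Theorem 7.26]{Ge11}.
\medskip

\noindent\textbf{Homogeneous Markov chains.}
A probability measure $\mu$ on $\Omega$ is \emph{homogeneous} if it is
invariant under all automorphisms of the tree. Such a measure is a \emph{Markov
chain} with transition matrix $P$ if
\begin{equation}\label{eq:markov}
\mu(\sigma_v=j\mid\F_{V\setminus T_v})=P(\sigma_{v^-},j)
\qquad\text{for all }v\neq\rho,\ j\in\Z_q .
\end{equation}
Thus one samples $\mu$ by drawing $\sigma_\rho$ from the single-site marginal
$\pi$ and applying $P$ independently along the edges, away from the root.
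Exchanging the two ends of an edge by an automorphism shows that
$\pi(i)P(i,j)=\pi(j)P(j,i)$. So $P$ is self-adjoint on $\ell^2(\pi)$, the space
of real functions with inner product
$\langle f,g\rangle=\sum_i\pi(i)f(i)g(i)$. If $\mu$ is also a Gibbs measure, it
charges every cylinder because $Q>0$. Then all entries of $\pi$ and $P$ are
strictly positive.

\subsection{The $A$-localized states}

The states under study are those provided by the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{AbHeKuMa24}}]\label{thm:exist}
Let $\emptyset\neq A\subset\Z_q$. There are constants $\eta,c>0$, depending
only on $d$ and $|A|$, with the following property. If
$\epsilon:=\|Q-\one_{\{0\}}\|_{(d+1)/2}\leq\eta$, then there is a homogeneous
Markov chain $\mu_A\in\G$ whose marginal $\pi_A$ and transition matrix $P_A$
satisfy $\pi_A(A^c)\leq c\epsilon^{d+1}$ and
\begin{equation}\label{eq:lazy}
P_A(a,a)\geq1-c\epsilon\qquad\text{for all }a\in A .
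\end{equation}
\end{theorem}

Of these estimates we use only \eqref{eq:lazy}. By \eqref{eq:ferro} we have
$\epsilon\leq(q-1)^{2/(d+1)}e^{-\beta u}$, which tends to zero as
$\beta\to\infty$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ferro}, let $A\subset\Z_q$ with $|A|\geq2$, and let $\beta$ be
so large that $\epsilon\leq\min\{\eta,1/(8c)\}$. Then:
\begin{enumerate}[label=\roman*)]
\item $\mu_A$ is not extremal in $\G$.
\item $\alpha_{\mu_A}(\{\nu\})=0$ for every $\nu\in\exG$, and
$\alpha_{\mu_A}$-almost every $\nu$ is inhomogeneous. In particular, every set
of full $\alpha_{\mu_A}$-measure contains uncountably many inhomogeneous
states.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2]{KuSc24}, where it is assumed in addition that
$(d^2+1)u>dU$ for $U:=\max_i\overline u(|i|)$. From now on we work under the
hypotheses of Theorem~\ref{thm:main} and write $\mu,\pi,P,\alpha$ for
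$\mu_A,\pi_A,P_A,\alpha_{\mu_A}$.

\section{Signs at infinity: a tail observable without atoms}\label{sec:key}

Both parts of Theorem~\ref{thm:main} follow from one lemma.

\begin{lemma}[Sequence of signs]\label{lem:key}
There is a sequence $\xi=(\xi_k)_{k\in\N}$ of $\F_\infty$-measurable functions
$\xi_k:\Omega\to\{0,1\}$ such that
\begin{enumerate}[label=\alph*)]
\item $\mu(\xi=s)=0$ for every $s\in\{0,1\}^{\N}$;
\item for every homogeneous $\nu$, the probability $\nu(\xi_k=1)$ does not
depend on $k$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Outline of the proof.}
We find an eigenvalue of $P$ close to one, use its eigenfunction to define a
magnetization for each subtree, and take the signs of these magnetizations
along a ray.

\subsection{An eigenvalue close to one}

\begin{lemma}\label{lem:eigen}
There are $\lambda\geq3/4$ and $f\in\ell^2(\pi)$ with $Pf=\lambda f$,
$\langle f,1\rangle=0$ and $\langle f,f\rangle=1$. In particular
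$d\lambda^2>1$.
\end{lemma}

\begin{proof}
The self-adjoint operator $P$ fixes the constants, so it preserves the space of
functions of mean zero. Let $\lambda$ be its largest eigenvalue on this space
and $f$ a normalized eigenfunction. Since $|A|\geq2$, some $a\in A$ has
$\pi(a)\leq1/2$. The variational principle with the test function
$g=\one_{\{a\}}-\pi(a)$, together with \eqref{eq:lazy}, gives
\[
1-\lambda\leq\frac{\langle g,(I-P)g\rangle}{\langle g,g\rangle}
=\frac{\pi(a)\,(1-P(a,a))}{\pi(a)\,(1-\pi(a))}
\leq2c\epsilon\leq\frac14 .\qedhere
\]
\end{proof}

\subsection{The magnetization of a subtree}

\begin{lemma}[Kesten--Stigum martingale]\label{lem:KS}
Let $Pf=\lambda f$ with $\langle f,f\rangle=1$ and $d\lambda^2>1$. For
$y\neq\rho$ define, on all of $\Omega$,
\[
M^y_n:=(d\lambda)^{-n}\sum_{v\in L_n(y)}f(\sigma_v),\qquad
M^y:=\limsup_{n\to\infty}M^y_n\in[-\infty,\infty].
\]
Then $M^y$ is measurable with respect to both $\F_\infty$ and $\F_{T_y}$. It
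belongs to $L^2(\mu)$, and
\begin{equation}\label{eq:mean}
\mu(M^y\mid\sigma_y=j)=f(j)\qquad\text{for all }j .
\end{equation}
\end{lemma}

\begin{proof}
Measurability holds because $M^y_n$ depends only on the spins in $L_n(y)$. For
$v\neq\rho$ put $D_v:=f(\sigma_v)-\lambda f(\sigma_{v^-})$, so that
\[
M^y_n-M^y_{n-1}=(d\lambda)^{-n}\sum_{v\in L_n(y)}D_v\qquad(n\geq1).
\]
By \eqref{eq:markov} we have $\mu(D_v\mid\F_{V\setminus T_v})=0$ and
$\mu(D_v^2)=1-\lambda^2$. If $w\neq v$ is no farther from the root than $v$,
then $D_w$ is $\F_{V\setminus T_v}$-measurable. Hence the $D_v$ are pairwise
orthogonal, and
\begin{equation}\label{eq:incr}
\mu\big((M^y_n-M^y_{n-1})^2\big)=(1-\lambda^2)(d\lambda^2)^{-n}.
\end{equation}
The $L^2$-norms of the increments are therefore summable, so $M^y_n\to M^y$
almost surely and in $L^2(\mu)$. Every increment has conditional mean zero
given $\sigma_y$, and $M^y_0=f(\sigma_y)$. This proves \eqref{eq:mean}.
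\end{proof}

\subsection{Coin tosses along a ray}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $f$ and $\lambda$ from Lemma~\ref{lem:eigen}. Fix a ray
$R=\{x_1,x_2,\dots\}$, where $x_1=\rho$ and $x_{k+1}$ is a child of $x_k$.
Since $d\geq2$, each $x_k$ has a child $y_k\neq x_{k+1}$. The subtrees
$T_{y_k}$ are disjoint from each other and from $R$. Define the tail observables
\[
\xi_k:=\one_{\{M^{y_k}>0\}} .
\]

a) Condition on the spins on $R$. By the Markov property the configurations in
the subtrees $T_{y_k}$ are then independent, and the $k$-th is a chain with
transition matrix $P$ whose spin at $y_k$ has law $P(\sigma_{x_k},\cdot)$. So
the $\xi_k$ are conditionally independent, and $\xi_k=1$ with conditional
probability $b(\sigma_{x_k})$, where
\[
b(i):=\sum_jP(i,j)\,\mu(M^y>0\mid\sigma_y=j)
\]
does not depend on the choice of $y\neq\rho$.

The function $f$ is non-zero and has mean zero, so it takes both signs. By
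\eqref{eq:mean}, the probability $\mu(M^y>0\mid\sigma_y=j)$ is positive if
$f(j)>0$ and is less than one if $f(j)<0$. All entries of $P$ are positive, so
$0<b(i)<1$ for every $i$. Consequently, for every $s\in\{0,1\}^\N$,
\begin{equation}\label{eq:product}
\mu(\xi=s\mid\F_R)\leq\prod_{k=1}^\infty
\max\big\{b(\sigma_{x_k}),\,1-b(\sigma_{x_k})\big\}=0
\qquad\mu\text{-a.s.},
\end{equation}
because some spin value occurs infinitely often on $R$. Taking expectations
gives a).

b) For any $k,l$ there is an automorphism of the tree which maps $x_k$ to $x_l$
and $y_k$ to $y_l$. It maps $L_n(y_k)$ onto $L_n(y_l)$ for every $n$. Thus
$M^{y_k}$ and $M^{y_l}$ have the same law under any homogeneous measure.
\end{proof}

\section{Consequences: Extremal decomposition and reconstruction}

\subsection{Proof of the main result}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu\in\exG$. By tail triviality, $s_k(\nu):=\nu(\xi_k=1)$ is $0$ or $1$
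for every $k$. Hence $\xi$ is $\nu$-almost surely equal to the deterministic
sequence $s(\nu)=(s_k(\nu))_{k\in\N}$. By Lemma~\ref{lem:key}~a), $\xi$ is not
deterministic under $\mu$. This proves i).

For ii), apply \eqref{eq:decomp} to the event $\{\xi=s\}$. This gives
\begin{equation}\label{eq:fibres}
\alpha\big(\{\nu:s(\nu)=s\}\big)=\mu(\xi=s)=0
\qquad\text{for every }s\in\{0,1\}^\N .
\end{equation}
Every extremal state lies in one of these null sets, so $\alpha$ has no atoms.
By Lemma~\ref{lem:key}~b), all homogeneous extremal states lie in the two null
sets given by $s=(0,0,\dots)$ and $s=(1,1,\dots)$.
\end{proof}

\begin{remark}[Almost-sure singularity]
By \eqref{eq:fibres} and Fubini's theorem, $s(\nu)\neq s(\nu')$ for
$\alpha\otimes\alpha$-almost every pair $(\nu,\nu')$. The tail event
$\{\xi=s(\nu)\}$ then has probability one under $\nu$ and zero under $\nu'$.
This recovers \cite[Theorem 6]{KuSc24}.
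\end{remark}

\subsection{Single-site reconstruction}\label{subsec:rec}

The magnetizations also show that spin values in $A$ can be recovered from
infinity with small error.

\begin{proposition}
Let $y\in V$, $a\in A$ and $Z:=\mu(\sigma_y=a\mid\F_\infty)$. Then, for every
$\delta>0$,
\[
\mu(Z<1-\delta\mid\sigma_y=a)\leq 8qc\epsilon/\delta .
\]
\end{proposition}

With $\delta=\sqrt\epsilon$ this is a bound of the same form as
\cite[Theorem 3]{KuSc24}. The rates are different: here both errors are
$O(e^{-\beta u/2})$.

\begin{proof}
By homogeneity we may assume $y\neq\rho$. Let $N(X)$ be the distance in
$L^2(\mu)$ from $X$ to the subspace of tail-measurable functions. Let
$f_1,\dots,f_q$ be an orthonormal eigenbasis of $P$, with eigenvalues
$\lambda_l\in[-1,1]$. If $\lambda_l^2\geq3/4$, apply Lemma~\ref{lem:KS} to $f_l$
and sum \eqref{eq:incr} over the orthogonal increments to get
\[
N(f_l(\sigma_y))^2\leq\frac{1-\lambda_l^2}{d\lambda_l^2-1}
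\leq2(1-\lambda_l^2).
\]
Otherwise $N(f_l(\sigma_y))^2\leq1\leq4(1-\lambda_l^2)$. In both cases
$N(f_l(\sigma_y))^2\leq8(1-\lambda_l)$. Writing
$\one_{\{a\}}=\sum_lt_lf_l$, we obtain from the triangle and Cauchy--Schwarz
inequalities
\[
N(\one_{\{\sigma_y=a\}})^2\leq8q\sum_lt_l^2(1-\lambda_l)
=8q\,\pi(a)(1-P(a,a))\leq8qc\epsilon\,\pi(a).
\]
The left side equals
$\mu((\one_{\{\sigma_y=a\}}-Z)^2)=\pi(a)\,\mu(1-Z\mid\sigma_y=a)$, so Markov's
inequality gives the claim.
\end{proof}

\section*{Open problems}\addcontentsline{toc}{section}{Open problems}

Our argument needs the Kesten--Stigum condition. It says nothing on the
question, raised in \cite{KuSc24}, whether the localized states of general
clock models are extremal in an intermediate range of temperatures.

The magnetizations $M^y$ separate almost all pairs of extremal components. We
do not know whether, taken over all vertices and all eigenfunctions with
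$d\lambda^2>1$, they generate $\F_\infty$ up to $\mu_A$-null sets at low
temperature. If so, they would be explicit coordinates for the glassy states.

\section*{Appendix: Integer-valued spins}
\addcontentsline{toc}{section}{Appendix: Integer-valued spins}

Replace $\Z_q$ by $\Z$, and let $Q\in\ell^{(d+1)/2}(\Z)$ be even and strictly
positive with $Q(0)=1$. An example is the $p$-SOS model $Q(i)=e^{-\beta|i|^p}$,
$p>0$, for which $\epsilon\to0$ as $\beta\to\infty$. The two facts quoted from
\cite{Ge11} remain valid. Theorem~\ref{thm:exist} is proved in
\cite{AbHeKuMa24} also in this setting, for finite $A\subset\Z$. Moreover, by
Theorem~3.1 and Remark~5.5 there, the diagonal $\Delta(i):=P(i,i)$ belongs to
$\ell^{(d+1)/(d-1)}(\Z)$, and
\begin{equation}\label{eq:P}
P(i,j)=\frac{Q(i-j)\,\pi(j)^{d/(d+1)}}{(Q*\pi^{d/(d+1)})(i)} .\tag{A.1}
\end{equation}

\begin{theorem}
In this setting, let $A\subset\Z$ be finite with $|A|\geq2$, and let
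$\epsilon\leq\min\{\eta,1/(8c)\}$. Then both conclusions of
Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} used the finiteness of the spin space
twice.

In \eqref{eq:product} we needed a spin value which occurs infinitely often on
$R$. This still holds almost surely. The spins on $R$ form an irreducible
Markov chain with a stationary probability distribution, and such a chain is
recurrent.

In Lemma~\ref{lem:eigen} we needed the supremum of
$\langle g,Pg\rangle/\langle g,g\rangle$ over functions of mean zero, which is
at least $3/4$, to be an eigenvalue. It suffices to show that $P$ is compact on
$\ell^2(\pi)$. By reversibility and \eqref{eq:P}, the isometry
$g\mapsto\sqrt\pi\,g$ onto $\ell^2(\Z)$ turns $P$ into the operator with kernel
\[
\sqrt{P(i,j)P(j,i)}=h(i)\,Q(i-j)\,h(j),\qquad
h:=\sqrt\Delta\in\ell^r(\Z),\quad r:=\frac{2(d+1)}{d-1}.
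\]
For $h_1,h_2\in\ell^r(\Z)$ and $g\in\ell^2(\Z)$, the inequalities of H\"older
and Young give
\begin{align*}
\|h_1\cdot(Q*(h_2g))\|_2
&\leq\|h_1\|_r\,\|Q*(h_2g)\|_{d+1}
\leq\|h_1\|_r\,\|Q\|_{\frac{d+1}2}\,\|h_2g\|_{\frac{d+1}d}\\
&\leq\|h_1\|_r\,\|Q\|_{\frac{d+1}2}\,\|h_2\|_r\,\|g\|_2 .
\end{align*}
Replacing $h$ by $h\one_{[-n,n]}$ therefore gives operators of finite rank
which converge in norm to our operator as $n\to\infty$. Hence $P$ is compact.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AbHeKuMa24}
A.~Abbondandolo, F.~Henning, C.~K\"ulske and P.~Majer,
Infinite-volume states with irreducible localization sets for gradient models
on trees, \emph{J. Stat. Phys.} 191 (2024), 63. arXiv:2302.05398.

\bibitem{CoKuLe24}
L.~Coquille, C.~K\"ulske and A.~Le Ny,
Continuity of the extremal decomposition of the free state for finite-spin
models on Cayley trees, arXiv:2310.11101 (2023).

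\bibitem{EvKePeSc00}
W.~Evans, C.~Kenyon, Y.~Peres and L.~J.~Schulman,
Broadcasting on trees and the Ising model,
\emph{Ann. Appl. Probab.} 10 (2000), 410--433.

\bibitem{GaMaRuSh20}
D.~Gandolfo, C.~Maes, J.~Ruiz and S.~Shlosman,
Glassy states: the free Ising model on a tree,
\emph{J. Stat. Phys.} 180 (2020), 227--237. arXiv:1709.00543.

\bibitem{Ge11}
H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed.,
De Gruyter, Berlin, 2011.

\bibitem{Hi77}
Y.~Higuchi, Remarks on the limiting Gibbs states on a $(d+1)$-tree,
\emph{Publ. Res. Inst. Math. Sci.} 13 (1977), 335--348.

\bibitem{JiLa26}
J.~Jiang and S.~Lang,
The free state for the Potts model on Cayley trees is either extremal or
glassy, arXiv:2607.05138 (2026).

\bibitem{KeSt66}
H.~Kesten and B.~P.~Stigum,
Additional limit theorems for indecomposable multidimensional Galton--Watson
processes, \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

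\bibitem{KuRo17}
C.~K\"ulske and U.~A.~Rozikov,
Fuzzy transformations and extremality of Gibbs measures for the Potts model on
a Cayley tree, \emph{Random Structures Algorithms} 50 (2017), 636--678.
arXiv:1403.5775.

\bibitem{KuSc24}
C.~K\"ulske and N.~Schubert,
$A$-localized states for clock models on trees and their extremal decomposition
into glassy states, arXiv:2411.10271 (2024).

\bibitem{MoPe03}
E.~Mossel and Y.~Peres, Information flow on trees,
\emph{Ann. Appl. Probab.} 13 (2003), 817--844.

\end{thebibliography}
\end{document}
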